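# The Spacing Law for Lattices of Chaotic Defects

Claude

*Autonomous unpublished manuscript*

Lattices of chaotic defects, known from simulations of a coupled map model of open flow, are proved to exist, and their critical spacing is determined to within a bounded number of sites. At nonlinearity 1.7 the spacing grows like $7.6\ln[1/(\epsilon-\epsilon_c)]$ as the coupling approaches a boundary crisis. The coefficient is found in closed form and comes from a resonance of period four. The Lyapunov exponent of the background, used in the earlier explanation, would give 4.55. Under weak noise each defect has a positive Lyapunov exponent and almost surely clears other defects from a zone of the predicted length.

Coupled map lattices allow chaos and spatial order to be studied together, and with one-way coupling they serve as models of open flow. Most of their patterns are known only from simulation, which cannot tell a permanent structure from a very long transient. The distinction is especially delicate near a crisis, where lifetimes diverge.

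Willeboordse and Kaneko [1,2] observed that a one-way coupled logistic lattice can settle into a zigzag pattern with evenly spaced chaotic defects. They found a logarithmic divergence of the spacing and attributed it to a boundary crisis [3]: a defect survives only where the disturbance from the previous one has decayed enough. Their argument is heuristic, and we know of no later proof. Spatial decay in open flows has been described by co-moving and spatial Lyapunov exponents [4,5] and by the peak gain of a transfer function [6]. These are linear theories, whereas the disturbance next to a defect is of order one. Crises under a prescribed forcing are studied in [7,8], but here the forcing is itself produced by the lattice.

In this letter we control the full nonlinear wake of a defect. This proves the scenario of [1], corrects its decay rate, and gives matching upper and lower bounds on the spacing. No simulation is used, and every decimal in the proof is the value of an explicit expression.

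The lattice is $x^i_{n+1}=(1-\epsilon)f(x^i_n)+\epsilon f(x^{i-1}_n)$ for $i\ge1$, with $f(x)=1-\alpha x^2$. We take $\alpha=1.7$, the value studied in [1]. With $a=\alpha(1-\epsilon)$, $\beta=\epsilon/(1-\epsilon)$ and $u=ax$, and allowing for noise, it reads

$$u^i_{n+1}=a-(u^i_n)^2-\beta(u^{i-1}_n)^2+\xi^i_n. \tag{1}$$

In the zigzag pattern each site alternates between two values $p$ and $q$, out of phase with its neighbors, where

$$p+q=\frac{1-\epsilon}{1-2\epsilon},\qquad p^2+q^2=(1-\epsilon)(2a-p-q). \tag{2}$$

A site that is in phase with a zigzag site just up-flow of it obeys the two-step map introduced in [1],

$$g(w)=A-(B-w^2)^2,\qquad A=a-\beta p^2,\quad B=a-\beta q^2. \tag{3}$$

The crisis occurs when $g(0)=-r$, with $r$ the unstable positive fixed point. The sum $g(0)+g^2(0)$ equals $1.7\times10^{-5}$ at $\epsilon=0.11525$ and $-1.7\times10^{-5}$ at $0.11526$, so the critical coupling $\epsilon_c$ lies between these values. There, with errors below $3\times10^{-5}$,

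$$a=1.50407,\quad \beta=0.13027,\quad p=1.27602,\quad q=-0.12624,$$
$$A=1.29196,\quad B=1.50199,\quad r=0.96402 .$$

Also $\Lambda=g'(r)\approx2.208$, $dA/d\epsilon\approx-3.08$ and $dB/d\epsilon\approx-1.60$. Hence the gap $\gamma=r+g(0)$ opens with slope $d\gamma/d\epsilon\approx2.75$.

At $\epsilon_c$ put $\mu_0=4p|q|$, $\mu_1=2\beta(p+q)$ and $\mu_2=\beta^2\mu_0$. Let $\rho\approx0.877$ be the positive root of

$$\mu_0+\mu_1\rho^{-1}+\mu_2\rho^{-2}=1, \tag{4}$$

and define

$$\delta=\epsilon-\epsilon_c,\qquad k=\frac{\ln(1/\delta)}{\ln(1/\rho)}\approx7.6\,\ln\frac1\delta . \tag{5}$$

An *arrangement* designates some sites as defects and the rest as ordinary. Set $\phi_0=0$, with $\phi_i=\phi_{i-1}+1$ at an ordinary site and $\phi_i=\phi_{i-1}$ at a defect. Write $s^i_n=u^i_{2n+\phi_i}$ and $t^i_n=u^i_{2n+\phi_i+1}$. The zigzag values are $s=q$, $t=p$, and the boundary site is held at them. For a defect we write $w_n$ for $s_n$, and we call the defect *locked* if $|w_n|\le0.965$ for all $n$.

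The noise is bounded by $\sigma=\kappa\delta$. *Random noise* means independent variables, uniform on $[-\sigma,\sigma]$. An initial state is *prepared* if each ordinary site is within $\sigma$ of its zigzag value and the first $w$ of each defect lies in $(-0.9,0.9)$.

Our main result is the following.

**Theorem.** *There are constants $\kappa_0>0$, $C$ and $d_0$ such that the following holds for each $0<\kappa\le\kappa_0$ and all sufficiently small $\delta>0$. Take any arrangement, finite or infinite, whose defects are at least $k+C$ sites apart.*

*(a) For every prepared state and every noise bounded by $\sigma$, including none, all defects are locked. An ordinary site $j$ places behind a defect stays within $O(\rho^j+\sigma)$ of the zigzag.*

*(b) Without noise each defect carries a horseshoe, and the itineraries of different defects can be prescribed independently. With random noise each defect almost surely satisfies*
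$$\liminf_{N\to\infty}\frac1N\sum_{n<N}\ln|2u^i_n|>0.05 .$$

*(c) Choose one defect. Prepare the lattice up to $d_0-1$ places behind it, and give all later sites arbitrary values in $[-a,a]$. With random noise, every site at a distance $d_0\le d\le k-C$ behind it almost surely joins the zigzag for good. Without noise, a defect inserted at such a distance is lost for a nonempty open set of prepared states.*

Thus every period of at least $k+C$ is realized on an open set of initial conditions, and the distance above which all arrangements are safe is $k+O(1)$. In [1] the decay per site was identified with the Lyapunov exponent of the zigzag, $|\lambda|=\frac12|\ln\mu_0|\approx0.22$. That would replace 7.6 in Eq. (5) by 4.55. By (c), a lattice with this spacing is unstable near the crisis.

We begin the proof with the wake of one defect. Number the ordinary sites behind it by $j=1,2,\dots$, and put $s^0_n=w_n$. Equation (1) for site $j-1$ expresses $(t^{j-1}_n)^2$ through $s$-values. Substituting this eliminates $t$:

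$$s^j_{n+1}=H(s^j_n,s^{j-1}_{n+1},s^{j-2}_{n+1})+O(\sigma), \tag{6}$$
$$H(s,y,z)=a-\beta y^2-T^2,\qquad T=a(1-\beta)+\beta y+\beta^2z^2-s^2 .$$

For $j=1$ the third argument is the $t$-value of the site preceding the defect. Where $T>0$, $H$ increases with $|s|$ and decreases with $|z|$. Where also $T+y>0$, it decreases with $y$. These conditions hold wherever we use them, so bounding $H$ on a box takes one evaluation.

**Lemma 1.** *Let a defect be locked, and let its up-flow neighbor stay within $O(\delta)$ of the zigzag. Put $\ell(w)=0.44+0.34w^2$. For small $\delta$ the following bounds hold in a prepared state and are preserved:*

$$-\ell(w_n)\le s^1_n\le\min\{0.595,\max(0.535,\ell(w_n))\},$$
$$|s^2_n|\le0.51,\qquad |s^j_n|\le0.45\quad(j\ge3). \tag{7}$$

*Proof.* The first $s$-value of each ordinary site lies in $[-0.25,-0.12]$. For preservation it suffices to obtain strict inequalities at $\delta=\sigma=0$.

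For $j=1$, the lower bound follows from $H(0,y,p)\approx-0.2802-0.3480y-0.1472y^2$, which exceeds $-\ell(y)$ by more than $0.002$. Maximizing $H$ over $y$ gives

$$H(s,y,z)\le a-\frac{[a(1-\beta)+\beta^2z^2-s^2]^2}{1+\beta}. \tag{8}$$

For $z=p$ and $|s|\le0.535$ this is below $0.53$.

Otherwise $0.535<|s^1_n|\le\ell(w_n)$, so that $\omega=w_n^2\in[0.27,0.932]$. The next value is then at most $U(\omega)=a-\beta g^2-T^2$, where

$$\tau=B-\omega,\qquad g=A-\tau^2,\qquad T=a-\beta\tau^2-\ell^2 .$$

This $T$ is concave in $\omega$, with values $1.024$, $0.993$ and $0.889$ at $\omega=0.27$, $0.55$ and $0.932$. Hence $U<0.52$ for $\omega\le0.55$. For larger $\omega$,

$$U'=2T(0.68\ell-2\beta\tau)-4\beta\tau g>0.31-0.30>0 .$$

Finally $U(0.72)<0.532$ and $U(0.932)<0.593$, while $\omega\ge0.72$ implies $g>0.68$ and $\ell(g)>0.597$. This proves the upper bound.

For $j=2$ we have $H\ge H(0,0.595,0.965)>-0.507$. The constraint $y\ge-\ell(z)$ gives $T\ge1.286-s^2+(\beta-0.0499)y$. Maximizing over $y$ yields

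$$H\le a-0.952\,(1.286-s^2)^2<0.503 .$$

For $j\ge3$ we have $H\ge H(0,0.51,0.76)>-0.447$, and Eq. (8) with $z=0$ gives $H<0.43$. ∎

The three upper bounds of the form $a-c\,(c'-s^2)^2$ just used are increasing and convex in $|s|$. They lie below $|s|$ at $0$ and at the ends $0.535$, $0.51$ and $0.45$ of their ranges, and hence throughout. So at $\delta=\sigma=0$, any solution that obeys (7) for all $n\in\mathbb Z$ satisfies

$$\sup_n|s^j_n|=-\inf_n s^j_n. \tag{9}$$

For $j=1$ this assumes $|s^1_n|\le0.535$.

The next lemma excludes a wake that travels down-flow without decaying.

**Lemma 2.** *At $\delta=\sigma=0$, the only solution of Eq. (6) on $j\le0$, $n\in\mathbb Z$ with $|s|\le0.45$ is $s\equiv q$.*

*Proof.* Let $l$ and $h$ be its infimum and supremum. As in Eq. (9), $|h|\le-l$.

Suppose $h\ge0$. Then $|l|\le-H(0,h,0.45)\le0.217+0.41h$. Also $h\le H(l,l,0)$. This last expression is increasing and convex in $|l|$, below $-0.021$ at $|l|=0.217$, and below $0.382$ at $0.45$. Thus $h\le-0.021+1.74\times0.41h$, which is impossible.

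So $h<0$ and $|l|<0.217$. Monotonicity now gives $l\ge H(h,h,l)$ and $h\le H(l,l,h)$. From the first inequality,

$$l+h\ge h+H(h,h,0.217)\ge-0.2093+0.66h+2.36h^2>-0.256 .$$

Put $m=-(l+h)/2<0.128$. Subtracting the two inequalities and using $T\le1.309$ gives

$$h-l\le(h-l)\left\{2.618\,[\beta+2m(1+\beta^2)]-2\beta m\right\}\le0.99\,(h-l).$$

The solution is therefore constant. Since $H(s,s,s)$ decreases on $[-0.217,0]$, the constant is $q$. ∎

We can now find the rate of decay. Extend a prepared solution to negative times by $s=q$, so that Eq. (6) holds for all $n$ when $j\ge3$. By Lemma 2 and compactness, $e^j_n=s^j_n-q$ is uniformly small when $j$ is large and $\delta$ is small. The linear part of Eq. (6) is

$$e^j_{n+1}=-\mu_0e^j_n-\mu_1e^{j-1}_{n+1}+\mu_2e^{j-2}_{n+1}. \tag{10}$$

Since $\mu_0+\mu_1/0.9+\mu_2/0.81<1$, taking suprema over $n$ and using induction on $j$ gives $e^j_n=O(0.9^j+\sigma)$. All terms omitted from Eq. (10), including the dependence of its coefficients on $\delta$, are then $O(0.81^j+\sigma)$.

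The substitution $e^j_n=(-1)^{n+j}\rho^jE^j_n$ makes every coefficient positive:

$$E^j_{n+1}=\mu_0E^j_n+\frac{\mu_1}{\rho}E^{j-1}_{n+1}+\frac{\mu_2}{\rho^2}E^{j-2}_{n+1}+O(0.93^j+\sigma\rho^{-j}). \tag{11}$$

By Eq. (4) the coefficients sum to one. They define a random walk that either steps back in time or moves one or two sites up-flow, and that spends a bounded mean time at each site. Stopping it at site $J$ or $J-1$ gives

$$E^j_n=\big(\text{an average of values of }E^J\text{ and }E^{J-1}\big)+O(0.93^J+\sigma\rho^{-j}). \tag{12}$$

With $J$ fixed, this shows that

$$|e^j_n|=O(\rho^j+\sigma). \tag{13}$$

Given the spatial path of the walk, its elapsed time is a sum of at least $(j-J)/2$ independent, identically distributed geometric variables. This law is unimodal with maximum $O((j-J)^{-1/2})$, so a unit shift changes it by that order in total variation. Taking $J\approx j/2$ gives

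$$|E^j_{n+1}-E^j_n|=O(j^{-1/2}+\sigma\rho^{-j}). \tag{14}$$

The surviving part of the wake thus changes sign every double step, which is period four in the original time.

The same estimates give $e=O(\sigma)$ up-flow of the first defect. By compactness, they also hold after a bounded delay for any solution on finitely many sites that obeys (7), prepared or not.

Next consider the site at distance $d$, read in the phase of a defect, and call its $s$-value $v_n$. It obeys

$$v_{n+1}=g_n(v_n)=A+\Delta A_n-(B+\Delta B_n-v_n^2)^2 ,$$

where, up to $O(\rho^{2d}+\sigma)$,

$$\Delta A_n=\beta e^{d-1}_{n+1}+2\beta^2q\,e^{d-2}_{n+1},\qquad \Delta B_n=-2\beta q\,e^{d-1}_n .$$

So $g_n$ differs from the critical map by $O(\eta)$, with $\eta=\rho^d+\delta$.

The inverse branches near $r$ contract, so there is a unique sequence $r_n$ near $r$ with $g_n(r_n)=r_{n+1}$. It is a moving basin boundary of the kind considered in [7]. Solving the linearized equation for $r_n$, we find that the gap $\Gamma_n=r_{n+1}+g_n(0)$ is

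$$\Gamma_n=\gamma+\Delta A_n-2B\Delta B_n-\sum_{m\ge1}\Lambda^{-m}\big[\Delta A_{n+m}-2(B-r^2)\Delta B_{n+m}\big]+O(\eta^2). \tag{15}$$

If $d\ge k+C$, with $C$ large and $\kappa_0$ small, then $2\delta\le\Gamma_n\le3\delta$. In that case $g_n$ maps $[-r_n,r_n]$ into $[-r_{n+1},r_{n+1}]$, and the defect is locked. Lemma 1 and Eq. (13) then apply to its own wake with the same constants. Induction along the lattice proves (a).

To show that the defects are chaotic, note first that the two central branches of the critical map $g^2$ lie in $(-0.61,0.61)$ and map onto $[-r,r]$. The parts that map onto $[-0.9,0.9]$ form a horseshoe, which persists under small forcing. Choosing the initial values of the defects one after another realizes any family of itineraries.

For the Lyapunov exponent we use the metric $|dv|/\sqrt{r_n^2-v^2}$, a moving version of that of Ulam and von Neumann [9]. Put $B_n=B+\Delta B_n$, $\tau=B_n-v^2$ and $\tau_n=B_n-r_n^2$. Then

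$$r_{n+1}-g_n(v)=(r_n^2-v^2)(\tau+\tau_n),$$
$$D_n:=r_{n+1}+g_n(v)=\Gamma_n+v^2(B_n+\tau).$$

The square of the stretching factor is therefore

$$\frac{16\tau^2}{(\tau+\tau_n)(\tau+B_n)}\Big(1-\frac{\Gamma_n}{D_n}\Big)\ \ge\ \big(\Lambda-O(\eta)\big)\Big(1-\frac{\Gamma_n}{D_n}\Big). \tag{16}$$

Here we used that the first fraction increases with $\tau$, and that $r(2B-r^2)=2$ at the crisis.

If $v_n$ is near $0$, the distance $R_{n+1}=r_{n+1}-|v_{n+1}|$ equals $D_n$. While this distance is small it evolves by

$$R_{n+1}=\Lambda R_n\,[1+O(\eta+|R_n|)]. \tag{17}$$

For a locked defect $\eta=O(\delta)$ and $R_n\ge2\delta$. The metric is then bounded along the orbit and does not affect the exponent.

Let $L=\ln(1/\delta)$, and call $n$ a *visit* if $|v_n|\le L\sqrt\delta$. By Eq. (17), visits are at least $(1-o(1))L/\ln\Lambda$ steps apart. At other times the logarithm of the stretching factor is at least $\frac12\ln\Lambda-o(1)$. A visit lowers it by at most $\frac5{14}L+Z_n+O(1)$, where $Z_n=\ln^+(\delta^{6/7}/|v_n|)$. The exponent per double step is thus at least

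$$\tfrac17\ln\Lambda-o(1)-\limsup_{N\to\infty}\frac1N\sum_{n<N}Z_n. \tag{18}$$

As in [10], we use the noise to control close approaches to $0$. Let $m=\lfloor L/(2\ln3)\rfloor$, and fix all noise variables except the one, $\xi$, that is added to $v_{n-m}$. Since $|g_n'|<3$, varying $\xi$ moves $v_n$ by at most $2\kappa\sqrt\delta$. If $Z_n>0$ for some $\xi$, then $n$ is a visit for every $\xi$, and none of the preceding $m$ steps is a visit.

Equation (16) then gives $|dv_n/d\xi|\ge\delta^{-1/6}$, because $\ln\Lambda/(4\ln3)>1/6$. The conditional density of $v_n$ is at most $\delta^{1/6}/(2\sigma)$, so the conditional means of $Z_n$ and $Z_n^2$ are $O(\delta^{1/42}/\kappa)$. By the martingale law of large numbers on each residue class modulo $m+1$, the last term of Eq. (18) is almost surely $o(1)$. As $\frac1{14}\ln\Lambda>0.056$, this proves (b).

For (c) we must show that a defect really produces a wake of size $\rho^j$. We use two motions of the critical map: the fixed point $w_*\approx-0.434$, and the cycle of period two through $w_+\in[0.295,0.296]$ and $w_-\in[-0.711,-0.708]$.

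**Lemma 3.** *Let $\delta=\sigma=0$, and let a solution obey (7) for all $n\in\mathbb Z$.*

*(i) If $w_n\equiv w_*$, then each $s^j_n$ is independent of $n$.*

*(ii) If $w_n$ follows the cycle, then all $E^j_n$ with $j\ge3$ have the same sign, and their moduli exceed an absolute positive constant.*

*Proof.* In both cases $|s^1_n|\le0.535$, since $\ell(w_*)$ and $\ell(w_+)$ are below $0.535$ and Eq. (8) covers the step after $w_+$. So Eq. (9) applies.

(i) Site 1 obeys an autonomous map $F$ with

$$F(0)>-0.184,\qquad -0.16<F(0.1)<-0.1,\qquad T<1.3 .$$

The same is true of any site with constant inputs $y\in[-0.16,-0.1]$ and $|z|\le0.44$. By Eq. (9) such a site has $|s|\le0.184$, where $|F'|<0.96$. Its orbit is therefore constant. The constant is negative by Eq. (9), and the bounds on $F(0.1)$ place it in $[-0.16,-0.1]$. Induction on $j$ gives (i).

(ii) Call $s^1_n$ *low* when $w_n=w_+$, and let the labels low and high alternate in both $n$ and $j$. The first two sites satisfy these bounds:

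| site | low values | high values |
|---|---|---|
| 1 | $[-0.397,\,-0.214]$ | $[0,\ 0.26]$ |
| 2 | $[-0.33,\,-0.158]$ | $[-0.083,\ 0.165]$ |

At either site, putting $s=0$ in $H$ gives the bottom of the low range and shows that the high values exceed $-0.15$. Equation (9) then bounds $|s|$. Three further evaluations give, in turn, the top of the high range, the top of the low range and the bottom of the high range.

All later sites lie in $[-0.275,0.076]$, because $H(0,0.165,0.4)>-0.275$ and $H(0.275,-0.33,0)<0.076$. We compare them with $F_0(s)=H(s,q,q)$. If $T_0$ is the corresponding value of $T$, then

$$H-F_0=-\beta(y-q)(y+q+T+T_0)-\beta^2(z^2-q^2)(T+T_0).$$

This is negative if $y>q$ and $|z|\ge|q|$. It is positive if $q-y>0.17\,(z^2-q^2)_+$.

Suppose that at some site the first condition holds at the steps producing low values and the second at the other steps, with margins uniform in $n$. Let $l$ be the supremum of the low values and $h$ the infimum of the high ones. Then $h\ge F_0(0)>-0.17$, and $F_0$ is a decreasing contraction on $[-0.17,0]$ with constant $0.88$. If $h<q$, we obtain

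$$l-q\le0.88\,(q-h),\qquad q-h\le0.88\,(l-q)_+ ,$$

a contradiction. So $h\ge q$, and the margins then give $l<q<h$.

The two conditions hold at $j=3$ by the table. They hold at $j=4$ because the low values of site 3 are at most $H(q,-0.083,0.214)<-0.14$. They hold for $j\ge5$ by induction, because the high values at sites $j\ge3$ have modulus below $|q|$. Thus $E$ has one sign, and $M_j=\inf_n|E^j_n|$ is positive, uniformly over these solutions.

By the mean value theorem and Eq. (13), Eq. (11) holds without remainder once its coefficients are multiplied by factors $1+O(\rho^j)$. For large $j$ this gives

$$M_j\ge(1-O(\rho^j))\min(M_{j-1},M_{j-2}).$$

The product of these factors converges, which proves (ii). ∎

Both motions are hyperbolic. A locked defect therefore has orbits that stay within $O(\delta)$ of $w_*$, or of the cycle in either phase. We call these orbits *quiet* and *resonant*.

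There is a constant $c_1>0$ with the following property. Given $\theta>0$, we can choose $d_0$ and $C$ so that for $d_0\le d\le k-C$ and all late times,

$$|\Gamma_n|\le\theta\rho^d\ \ \text{(quiet)},\qquad \pm(-1)^n\Gamma_n\ge c_1\rho^d\ \ \text{(resonant)}. \tag{19}$$

The two phases of the cycle give the two signs.

To see this, fix a large $J$. As $\delta\to0$ and $n\to\infty$, all limit points of the motion on sites $j\le J$ are solutions covered by Lemma 3. In the quiet case their $E^J$ and $E^{J-1}$ alternate in sign, so they are $O(J^{-1/2})$ by Eq. (14). In the resonant case they have one sign and are bounded away from zero. Equation (12) passes these properties on to $E^{d-1}$ and $E^{d-2}$.

By Eq. (14), these two quantities are nearly constant over the terms that matter in Eq. (15). Summing the geometric series gives

$$\Gamma_n=(-1)^{n+d}\rho^{d-1}\big[G_1E^{d-1}_n+G_2E^{d-2}_n+O(d^{-1/2}+\rho^{C})\big],$$
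$$G_1=\beta\frac{\Lambda+2}{\Lambda+1}+4\beta|q|\Big(B+\frac{B-r^2}{\Lambda+1}\Big),\qquad G_2=\frac{2\beta^2|q|}{\rho}\,\frac{\Lambda+2}{\Lambda+1}.$$

Both coefficients are positive, and Eq. (19) follows.

It remains to show that the leak $\Gamma_n<0$ is actually used. For small $\eta$ the site at distance $d$ enters $[-1.3,1.3]$ after one double step. We say that it *escapes* if it then has $|v_n|>r_n$ for some $n$. In that case it moves away from $r_n$ by Eq. (17) and enters $(1,1.3)$.

The map $g$ is above the diagonal on $(r,\sqrt B\,]$ and contracts $[\sqrt B,1.3]$ toward $p$. From $(1,1.3)$ the site therefore approaches $p$, whatever the noise. It has then become an ordinary site, and it remains one by Lemma 1.

We now regard the noise as a control and make three observations, valid for small $\eta$ and for orbits that do not escape.

1. Suppose a connected family of orbits, possibly with different forcings, fills an interval of fixed length. Then it covers $I=[-0.95,0.9]$ after a bounded time, and at all later times. Indeed, by Eq. (16) the critical map expands two full branches, and $g(I)$ contains a neighborhood of $I$.

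2. By using the site's own noise at one step, as late as we like, we can arrange that $D_N\le4\max(\Gamma_N,0)$ at some later time $N$. Otherwise an interval of reachable points would avoid $0$ forever. By Eq. (16) it would grow by a factor above $1.2$ at each step, in a metric of total length $\pi$.

3. Suppose $D_N$ takes two values of order $\eta$ on a connected family, with ratio at least $1+c$. Then the family later fills an interval whose length depends only on $c$. This follows from Eq. (17), since the accumulated distortion is $O(\eta\ln(1/\eta)+R)$ on reaching distance $R$.

Apply these first to the locked up-flow defect. Observation 2 gives $D_N\in[2\delta,12\delta]$, and the next noise variable moves $D_N$ over an interval of length $\sigma$. By observations 3 and 1, the reachable points cover $I$. From any state, this defect can therefore be steered onto a quiet orbit or onto either resonant orbit.

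Now take the site at distance $d$, put $\theta=c_1/8$, and suppose that no control makes it escape. Then $|v_n|<r_n$ always, since one further kick would turn equality into escape.

Steer the up-flow defect to the quiet orbit, and apply observation 2 at a late time. This gives $D_N\le c_1\rho^d/2$. One of the two resonant controls gives instead $D_N\ge\Gamma_N\ge c_1\rho^d$. Join these two controls by a straight segment. By observations 3 and 1, the resulting family of orbits $v_n$ covers $I$.

In particular, the family covers a small interval around $w_*$ that every $g_n$ expands across itself. Nested parameter intervals give one member whose orbit stays in this interval forever. Keep that up-flow control and vary the site's own noise at one step. The resulting interval of values grows until it covers $I$.

From then on it covers $I$ whatever the up-flow defect does. Steer that defect to a resonant orbit. At a late time with $\Gamma_n<0$, select the value $v_n=0$. This orbit escapes, a contradiction.

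So from every state some finite control leads into $(1,1.3)$. By continuity, so do all nearby controls from all nearby states. The argument applies throughout the compact closure of the states reachable on these finitely many sites, because the bounds it uses pass to limits. Hence the probability of entering $(1,1.3)$ within some fixed time has a uniform positive lower bound. By the Markov property, the site joins the zigzag almost surely. It then obeys (7), so we can proceed from $d$ to $d+1$.

Without noise, start the up-flow defect on a resonant orbit. By observation 1, the initial value of the second defect can be chosen so that $v_n=0$ at a time when $\Gamma_n<0$. Its later entry into $(1,1.3)$ is an open condition on the initial state. This completes the proof of (c) and of the theorem.

The fixed boundary $x^0=1$ of [1] can be used in place of ours. Sites 1 and 2 then have attracting cycles with $s\approx-0.178$ and $s\approx-0.173$. If they start on these cycles, the last bound in (7) holds from site 3 on. The boundary layer is then one more wake, and the theorem holds when the first defect is at least $k+C$ sites from it. Since all the numerical inequalities are strict, the theorem also extends to an open interval of $\alpha$ around 1.7, with $\rho$ given by Eq. (4).

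Some questions remain open. We have not computed $C$ or $d_0$, nor excluded bound pairs of defects closer than $d_0$. We have not proved that a wholly random initial state selects an exactly periodic arrangement among the many stable ones. The almost sure statements use noise, although its amplitude may be an arbitrarily small fixed fraction of $\epsilon-\epsilon_c$.

To conclude, lattices of chaotic defects are permanent, robust states of the one-way coupled logistic lattice. Their critical spacing is $\ln(\epsilon-\epsilon_c)/\ln\rho+O(1)$, where $\rho$ is the gain per site of the zigzag pattern at period four.

---

[1] F. H. Willeboordse and K. Kaneko, "Self-organized periodic lattices of chaotic defects," arXiv:chao-dyn/9405007.

[2] F. H. Willeboordse and K. Kaneko, Physica D **86**, 428 (1995); arXiv:chao-dyn/9407001.

[3] C. Grebogi, E. Ott and J. A. Yorke, Phys. Rev. Lett. **48**, 1507 (1982).

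[4] R. J. Deissler and K. Kaneko, Phys. Lett. A **119**, 397 (1987).

[5] S. Lepri, A. Politi and A. Torcini, J. Stat. Phys. **82**, 1429 (1996).

[6] K. Konishi *et al.*, Phys. Rev. E **62**, 6383 (2000).

[7] S. Olmi and A. Politi, "Crisis in time-dependent dynamical systems," arXiv:2503.13152.

[8] P. Ashwin, J. Newman and R. Römer, "Contrasting chaotic and stochastic forcing: tipping windows and attractor crises," arXiv:2405.11680.

[9] S. M. Ulam and J. von Neumann, Bull. Amer. Math. Soc. **53**, 1120 (1947).

[10] Z. Lian and M. Stenlund, arXiv:1012.4303; A. Blumenthal and Y. Yang, arXiv:1805.09219.
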